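\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,euscript}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newcommand*{\cbb}{\mathbb C}
\newcommand*{\dbb}{\mathbb D}
\newcommand*{\zbb}{\mathbb Z}
\newcommand*{\hbb}{\mathbb H^3}
\newcommand*{\hh}{\EuScript H}
\newcommand*{\kk}{\EuScript K}
\newcommand*{\ee}{\EuScript E}
\newcommand*{\sch}{\EuScript S}
\newcommand*{\wal}{\EuScript W}
\newcommand*{\ogr}[1]{\boldsymbol B(#1)}
\newcommand*{\is}[2]{\langle#1,#2\rangle}
\newcommand*{\D}{\,\mathrm d}
\newcommand*{\I}{\mathrm i}
\newcommand*{\SL}{\mathrm{SL}_2(\cbb)}
\newcommand*{\SU}{\mathrm{SU}(2)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Principal functions of $k$-hyponormal operators}
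\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47B20; Secondary 47A55, 47B10, 46E35}
\keywords{Subnormal operator, $k$-hyponormal operator, principal function, Wallach set, similarity, $B$-operator}

\begin{abstract}
The principal function of a subnormal operator with trace class self-commutator is integer-valued, by a theorem of Carey and Pincus, while that of a hyponormal operator can take any nonnegative value. We determine the possible values at every intermediate level of the Bram--Halmos hierarchy. If the operator is $k$-hyponormal, or only weakly $k$-hyponormal, then its principal function takes its values almost everywhere in the Wallach set $\{0,1,\dots,k-1\}\cup(k-1,\infty)$. All these values occur. Multiplication by $z$ on the Sobolev space of order $\alpha$ over the unit disc has principal function $\alpha$ on the disc, and it is $k$-hyponormal exactly when $\alpha$ lies in the Wallach set. For all other $\alpha$ it is not even similar to a weakly $k$-hyponormal operator. Thus the Bram--Halmos hierarchy remains strict up to similarity.
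\end{abstract}
\maketitle

\section{Introduction}
Subnormality amounts to an infinite list of inequalities. By the Bram--Halmos criterion \cite{Br55}, a bounded operator $T$ on a Hilbert space $\hh$ has a normal extension if and only if
\begin{equation}\label{bram}
\sum_{i,j=0}^k\is{T^ih_j}{T^jh_i}\ge0,\qquad h_0,\dots,h_k\in\hh,
\end{equation}
for every $k\ge1$. If \eqref{bram} holds for a given $k$, then $T$ is called \emph{$k$-hyponormal}; the case $k=1$ is hyponormality. A $k$-hyponormal operator is \emph{weakly $k$-hyponormal}, that is, $p(T)$ is hyponormal for every polynomial $p$ of degree at most $k$. These classes have been studied since \cite{Ath88,CMX88,Cu90}, and Curto and Lee \cite{CL02} related them to extensions by upper triangular $2\times2$ block matrices.

In some families the whole list reduces to one inequality. Chavan, Jab{\l}o\'nski, Jung and Stochel recently proved that a $B$-operator with subnormal lower-right entry and injective upper-right entry is subnormal as soon as it is a contraction \cite[Theorem~2.4]{CJJS}. Their argument uses the representing measures of the entry, and hence all the inequalities \eqref{bram} for it. This leads to a general question. How much of subnormality is forced by finitely many of these inequalities, and is there an invariant that tells the levels apart? The standard examples separating the levels \cite{Cu90} arise by changing the first weight of a subnormal shift. They are similar to that shift and have the same spectral invariants.

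We show that the principal function is such an invariant. Let $T$ be hyponormal, with $T^*T-TT^*$ in the trace class. By the work of Pincus, Helton--Howe and Carey--Pincus \cite{Pi68,HH73,CP77} (see also \cite{MP89}), there is a unique integrable function $g_T\ge0$, vanishing off the spectrum of $T$, such that
\begin{equation}\label{hhf}
\tr\,[p(T,T^*),q(T,T^*)]=\frac1\pi\int_{\cbb}(\bar\partial p\,\partial q-\partial p\,\bar\partial q)\,g_T\D A
\end{equation}
for all polynomials $p,q$ in $z,\bar z$, whatever the order of the factors on the left. This is the \emph{principal function} of $T$. Every compactly supported integrable function $g\ge0$ arises in this way. If $T$ is subnormal, however, then $g_T$ is integer-valued, by the integrality theorem of Carey and Pincus \cite{CP81}.

Theorem~\ref{main} states that the principal function of a weakly $k$-hyponormal operator takes its values almost everywhere in
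\[
\wal_k:=\{0,1,\dots,k-1\}\cup(k-1,\infty).
\]
This is the Wallach set of the cone of positive $k\times k$ complex matrices \cite{FK94}. Letting $k\to\infty$ gives a new proof of the integrality theorem. Theorem~\ref{sob} shows that every value in $\wal_k$ occurs. It also provides, for each $k$, a $k$-hyponormal operator that is not similar to any $(k+1)$-hyponormal operator. Hyponormal operators that are not similar to subnormal ones are classical, but we know of no earlier $2$-hyponormal example.

The proof of Theorem~\ref{main} magnifies the graph of $T$ at a typical point $\lambda$. The group $\SL$ acts on graphs, and $g_T$ is the boundary value of the trace of an operator function on hyperbolic $3$-space. An energy estimate shows that the limit graph is flat in a suitable sense. If $g_T(\lambda)$ is not an integer, this limit contains the graph of multiplication by $z$ on a Sobolev space of order $\theta\in(0,1)$. The inequality $g_T(\lambda)>k-1$ then follows by counting moment conditions.

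Several ingredients have known counterparts. Identities \eqref{lap} and \eqref{yang} are operator forms of identities for hyperbolic monopoles \cite{At87} and of Yang's equation \cite{Ya77}. The Sobolev spaces of order $\theta$ carry the complementary series of $\SL$, and related norms appear in the model of Pincus, Xia and Xia \cite{PXX84} for operators with rank one self-commutator.

We end the introduction with notation. Hilbert spaces are complex, and $\ogr\hh$ is the algebra of bounded operators on $\hh$. The eigenvalues of a positive compact operator $K$ are $s_1(K)\ge s_2(K)\ge\cdots$. We write $\zbb_+$ for the nonnegative integers, $\dbb$ for the open unit disc, and $A$ for area measure, to which ``almost everywhere'' refers. As in \cite{CJJS}, a \emph{$B$-operator} is a block matrix $\bigl[\begin{smallmatrix}V&E\\0&X\end{smallmatrix}\bigr]$ with $V^*V=I$, $V^*E=0$ and $XE^*E=E^*EX$.

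\section{Main results}
The restriction on the principal function is local.

\begin{thm}\label{main}
Let $T\in\ogr\hh$ be a hyponormal operator with trace class self-commutator. Then the following holds for almost every $\lambda\in\cbb$ and every $k\ge1$: if $(T-\lambda)^j$ is hyponormal for $j=1,\dots,k$, then $g_T(\lambda)\in\wal_k$. In particular, if $T$ is weakly $k$-hyponormal, then $g_T\in\wal_k$ almost everywhere.
\end{thm}

Part (i) below is the theorem of \cite{CP81}. Part (ii) shows that finitely many of the inequalities \eqref{bram} suffice for it when the cyclic multiplicity is finite.

\begin{cor}\label{int}
The function $g_T$ is integer-valued almost everywhere if
\begin{enumerate}
\item[(i)] $T$ is subnormal and has trace class self-commutator, or
\item[(ii)] $T$ is rationally $n$-cyclic and weakly $(n+1)$-hyponormal.
\end{enumerate}
\end{cor}

We turn to the converse. For $\alpha>0$ and suitable functions on $\cbb$, put
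\[
\hat\varphi(w)=\int_\cbb\varphi(z)e^{-\I\re(z\bar w)}\D A(z),\qquad
\is\varphi\psi_\alpha=\int_\cbb\hat\varphi\,\overline{\hat\psi}\,|w|^{2\alpha}\D A(w).
\]
Let $\hh_\alpha$ be the completion of $C_c^\infty(\dbb)$ in the norm $\|\cdot\|_\alpha$. It consists of the elements of the Sobolev space $H^\alpha(\mathbb R^2)$ supported in $\bar\dbb$, with an equivalent norm. Let $S_\alpha\in\ogr{\hh_\alpha}$ be the operator of multiplication by $z$.

\begin{thm}\label{sob}
Let $\alpha>0$. Then $S_\alpha$ is a hyponormal contraction with trace class self-commutator, and its principal function is $\alpha\chi_\dbb$. Moreover, for every $k\ge1$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\alpha\in\wal_k$,
\item[(ii)] $S_\alpha$ is $k$-hyponormal,
\item[(iii)] $S_\alpha$ is similar to a weakly $k$-hyponormal operator.
\end{enumerate}
\end{thm}

The next corollary is immediate from the two theorems.

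\begin{cor}
Let $k\ge1$.
\begin{enumerate}
\item[(i)] A number is an essential value of the principal function of some $k$-hyponormal operator with trace class self-commutator if and only if it belongs to $\wal_k$. The same holds for weakly $k$-hyponormal operators.
\item[(ii)] If $k-1<\alpha<k$, then $S_\alpha$ is $k$-hyponormal and is not similar to any weakly $(k+1)$-hyponormal operator. In particular, it is not similar to a subnormal operator.
\end{enumerate}
\end{cor}

Finally, no finite level of the hierarchy can replace the subnormality of the entry in \cite[Theorem~2.4]{CJJS}, even if the conclusion is weakened to similarity.

\begin{pro}\label{bop}
For every $k\ge1$ there is a contractive $B$-operator with injective upper-right entry and $k$-hyponormal lower-right entry that is not similar to a subnormal operator.
\end{pro}

Theorem~\ref{main} and Corollary~\ref{int} are proved in Section~\ref{S6}. Theorem~\ref{sob} and Proposition~\ref{bop} are proved in Section~\ref{S7}.

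\section{Function-theoretic preliminaries}
Let $\sch$ be the Schwartz space on $\cbb$. Note that $\widehat{z\varphi}=2\I\bar\partial\hat\varphi$ and $\widehat{\bar z\varphi}=2\I\partial\hat\varphi$. The Wallach set enters through the following lemma.

\begin{lem}\label{mom}
Let $\alpha\in(0,\infty)\setminus\zbb$, $k\ge1$ and $\varphi\in\sch$. Suppose that there is a constant $c$ with $|\is\varphi{z^k\psi}_\alpha|\le c\|\psi\|_\alpha$ for all $\psi\in\sch$. Then $\int\bar z^az^b\varphi\D A=0$ for all $a,b\in\zbb_+$ with $a+b<k-1-\alpha$.
\end{lem}

\begin{proof}
Taking $\hat\psi\in C_c^\infty(\cbb\setminus\{0\})$ and integrating by parts, we see that $f:=|w|^{-\alpha}\partial^k(|w|^{2\alpha}\hat\varphi)$ is square integrable on $\cbb\setminus\{0\}$. The moments of $\varphi$ are nonzero multiples of the Taylor coefficients of $\hat\varphi$ at $0$. Suppose that they do not all vanish, and let $d$ be the lowest degree of a nonzero one. We have
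\[
\partial^k(|w|^{2\alpha}w^a\bar w^b)=|w|^{2\alpha}w^{a-k}\bar w^b\prod_{j=0}^{k-1}(\alpha+a-j),
\]
and the product is nonzero because $\alpha\notin\zbb$. Hence $f(w)=|w|^{\alpha+d-k}(q(\arg w)+O(|w|))$ near $0$, where $q$ is a nonzero trigonometric polynomial. Square integrability gives $d>k-1-\alpha$.
\end{proof}

Let $\hbb=\{(\lambda,r)\colon\lambda\in\cbb,\ r>0\}$ be hyperbolic space, with the metric $r^{-2}(|\mathrm d\lambda|^2+\mathrm dr^2)$ and the distance $d(p,q)$. For $0<\theta<1$, let $\dot H^\theta$ be the Hilbert space of tempered distributions whose Fourier transforms are functions in $L^2(|w|^{2\theta}\mathrm dA)$, with the inner product $\is\cdot\cdot_\theta$. For $p=(\lambda,r)$, set $\varPi_p(z)=r/(r^2+|z-\lambda|^2)$.

\begin{lem}\label{kap}
Let $0<\theta<1$. There is a constant $c_\theta>0$ such that the functions $\kappa_p:=c_\theta\varPi_p^{1-\theta}$ have the following properties.
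\begin{enumerate}
\item[(i)] The map $p\mapsto\kappa_p\in\dot H^\theta$ is smooth, its values span a dense subspace, and
\begin{equation}\label{sph}
\is{\kappa_p}{\kappa_q}_\theta=\frac{\sinh(\theta\,d(p,q))}{\theta\sinh d(p,q)},
\end{equation}
where the right side is $1$ for $p=q$.
\item[(ii)] For every $\varphi\in\sch$, the pair $(\varphi,z\varphi)$ lies in the closed linear span in $\dot H^\theta\oplus\dot H^\theta$ of the pairs $(\eta_\lambda,\lambda\eta_\lambda+\partial_{\bar\lambda}\kappa_{(\lambda,1)})$, $\lambda\in\cbb$, where
\[
\eta_\lambda:=\tfrac12(1-\theta-\partial_r)\kappa_{(\lambda,r)}\big|_{r=1}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $s>0$, the Fourier transform of $\varPi_p^s$ is
\begin{equation}\label{bes}
b_s\,r\,e^{-\I\re(\lambda\bar w)}|w|^{s-1}K_{s-1}(r|w|).
\end{equation}
Here $b_s>0$ is a constant and $K_\nu=K_{-\nu}>0$ is the modified Bessel function. Taking $s=1-\theta$ gives smoothness. It also gives density, since \eqref{bes} does not vanish. Comparing $s=1-\theta$ with $s=1+\theta$, we see that $\is{\kappa_p}{\kappa_q}_\theta$ is a constant multiple of $\int\varPi_p^{1-\theta}\varPi_q^{1+\theta}\D A$.

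This integral is invariant under M\"obius transformations $\phi$, because $\varPi_{\phi(p)}(\phi(z))|\phi'(z)|=\varPi_p(z)$. For $p=(0,1)$ and $q=(0,e^d)$, the substitution $x=(1+|z|^2)/(e^{2d}+|z|^2)$ shows that it equals $\pi\sinh(\theta d)/(\theta\sinh d)$.

(ii) Differentiation gives
\[
\eta_\lambda=c_\theta(1-\theta)(1+|z-\lambda|^2)^{\theta-2},\qquad \partial_{\bar\lambda}\kappa_{(\lambda,1)}=(z-\lambda)\eta_\lambda.
\]
So the pairs in question are $(\eta_\lambda,z\eta_\lambda)$, and their norms are $O(1+|\lambda|)$. If $\hat\varphi\in C_c^\infty(\cbb\setminus\{0\})$, then by \eqref{bes} we have $\varphi=\eta_0*\rho$ with $\rho\in\sch$. Thus $(\varphi,z\varphi)=\int\rho(\lambda)(\eta_\lambda,z\eta_\lambda)\D A(\lambda)$.

For general $\varphi\in\sch$, multiply $\hat\varphi$ by standard cutoff functions $\chi_\varepsilon$, equal to $1$ for $2\varepsilon\le|w|\le1/\varepsilon$ and to $0$ for $|w|\le\varepsilon$ or $|w|\ge2/\varepsilon$. The resulting pairs converge to $(\varphi,z\varphi)$, since $\int|\bar\partial\chi_\varepsilon|^2|\hat\varphi|^2|w|^{2\theta}\D A=O(\varepsilon^{2\theta})$.
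\end{proof}

The basis in the next lemma is made of generalized Zernike polynomials. Its orthogonality is known (see \cite{DKK17}).

\begin{lem}\label{zer}
Let $\alpha>0$. Then $\hh_\alpha$ has an orthonormal basis $\{e_{p,q}\}_{p,q\in\zbb_+}$ such that
\begin{equation}\label{mat}
S_\alpha e_{p,q}=\frac{\alpha+p+1}{\sqrt{n(n+1)}}\,e_{p+1,q}+\frac q{\sqrt{n(n-1)}}\,e_{p,q-1},\qquad n:=\alpha+p+q+1,
\end{equation}
where the last term is omitted if $q=0$.
\end{lem}

\begin{proof}
Put $u_\beta=(1-|z|^2)_+^\beta/\Gamma(\beta+1)$ and $\varPsi_{p,q}=\partial^q\bar\partial^pu_{n-1}$. Sonine's integral \cite[\S12.11]{Wa44} gives $\hat u_{n-1}=2^n\pi|w|^{-n}J_n(|w|)$, so
\[
\hat\varPsi_{p,q}(w)=\I^{p+q}2^{\alpha+1}\pi\,e^{\I(p-q)\arg w}|w|^{-\alpha-1}J_n(|w|).
\]
If $n-n'$ is an even integer, then $\int_0^\infty J_n(x)J_{n'}(x)x^{-1}\D x=\delta_{nn'}/(2n)$ (see \cite[\S13.41]{Wa44}). Hence, for a suitable constant $c$, the functions $e_{p,q}=c(-1)^{p+q}\sqrt n\,\varPsi_{p,q}$ are orthonormal in $\hh_\alpha$.

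Each $\varPsi_{p,q}$ is $u_\alpha$ times a polynomial of degree at most $p+q$. By a dimension count, these functions span $u_\alpha\cbb[z,\bar z]$. This space is dense in $\hh_\alpha$: if $\varphi\in C_c^\infty(\dbb)$, then $\varphi/u_\alpha$ is a limit of polynomials, locally uniformly with all derivatives.

Finally, $zu_{n-1}=-\bar\partial u_n$, and for $q\ge1$ we have $nu_{n-1}=u_{n-2}-\partial\bar\partial u_n$. Therefore
\[
z\varPsi_{p,q}=\partial^q\bar\partial^p(zu_{n-1})-q\,\partial^{q-1}\bar\partial^pu_{n-1}
=-\frac{n-q}n\,\varPsi_{p+1,q}-\frac qn\,\varPsi_{p,q-1},
\]
which is \eqref{mat}.
\end{proof}

\section{Operator-theoretic preliminaries}
We identify $\hbb$ with $\SU\backslash\SL$ by sending $(\lambda,r)$ to the coset of
\[
\gamma_{\lambda,r}=r^{-1/2}\begin{bmatrix}r&0\\-\lambda&1\end{bmatrix}.
\]
Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, with $\sigma_3=\operatorname{diag}(1,-1)$ and $\sigma_1\sigma_2=\I\sigma_3$. For a function $f$ on $\SL$, put
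\[
D_jf(\gamma)=\frac{\mathrm d}{\mathrm d\tau}f(e^{\tau\sigma_j/2}\gamma)\Big|_{\tau=0}.
\]
The three curves used here project to mutually orthogonal unit speed geodesics. Every unit speed geodesic is the projection of a curve $e^{\tau\sigma_3/2}\gamma$. For functions on $\hbb$, at the point $\gamma_{\lambda,r}$,
\begin{equation}\label{coo}
D_1+\I D_2=-2r\partial_{\bar\lambda},\qquad D_3=r\partial_r,
\end{equation}
and the Laplace--Beltrami operator is
\begin{equation}\label{lb}
\mathscr L=\sum_{j=1}^3D_j^2=4r^2\partial_\lambda\partial_{\bar\lambda}+(r\partial_r)^2-2r\partial_r.
\end{equation}

Let $\varGamma$ be a closed subspace of $\hh\oplus\hh$, on which $2\times2$ matrices act in the usual way. For $\gamma\in\SL$, let $P(\gamma)=[P_{ij}(\gamma)]_{i,j=1}^2$ be the orthogonal projection onto $\gamma\varGamma$. The standard formula for the range projection of an idempotent gives
\begin{equation}\label{ks}
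P(\gamma)=Q(I+Q-Q^*)^{-1},\qquad Q=\gamma P(1)\gamma^{-1}.
\end{equation}
In particular, $P$ is smooth. Define selfadjoint operators $\varDelta(\gamma),N_j(\gamma)\in\ogr\hh$ by
\[
F:=I-2P=\varDelta+N_1\sigma_1+N_2\sigma_2+N_3\sigma_3.
\]
In terms of the entries of $P$,
\begin{equation}\label{ent}
\varDelta=I-P_{11}-P_{22},\qquad \varDelta+N_3=I-2P_{11},\qquad N_1+\I N_2=-2P_{21}.
\end{equation}
We have $P(u\gamma)=uP(\gamma)u^*$ for $u\in\SU$. Hence $\varDelta$ is a function on $\hbb$, and $N_1,N_2,N_3$ are the values on $D_1,D_2,D_3$ of an operator-valued $1$-form $N$ on $\hbb$.

\begin{lem}\label{str}
We have $\varDelta^2+N_1^2+N_2^2+N_3^2=I$. For every cyclic permutation $(i,j,l)$ of $(1,2,3)$,
\begin{align}
D_j\varDelta&=N_j\varDelta+\varDelta N_j,& D_jN_j&=N_j^2+\varDelta^2-I,\label{s1}\\
D_iN_j&=N_iN_j-\I\varDelta N_l,& D_jN_i&=N_jN_i+\I\varDelta N_l.\label{s2}
\end{align}
Moreover, with $a=P_{11}(\gamma)$ and $t=e^{2\tau}$,
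\begin{equation}\label{ric}
P_{11}(e^{\tau\sigma_3/2}\gamma)=ta\,(I+(t-1)a)^{-1}.
\end{equation}
\end{lem}

\begin{proof}
The first identity follows from $F^2=I$. Differentiating the identity $(I-P(e^{\tau\sigma_j/2}\gamma))e^{\tau\sigma_j/2}P(\gamma)=0$ gives $2(D_jP)P=(I-P)\sigma_jP$. Adding the adjoint, we obtain $2D_jF=F\sigma_jF-\sigma_j$. Since $F\sigma_j+\sigma_jF=2(N_j+\varDelta\sigma_j)$ and $F^2=I$, it follows that
\[
D_jF=(N_j+\varDelta\sigma_j)F-\sigma_j.
\]
Comparing coefficients yields \eqref{s1} and \eqref{s2}. By \eqref{s1} and \eqref{ent}, $D_3P_{11}=2P_{11}(I-P_{11})$, and \eqref{ric} is the solution of this equation.
\end{proof}

\begin{dfn}
The subspace $\varGamma$ is \emph{flat} if $\varDelta(1)$ is positive and compact, and $\varDelta N_j\varDelta=0$ on $\SL$ for $j=1,2,3$. In this case we write $\ee=\ker(I-\varDelta(1))$.
\end{dfn}

\begin{lem}\label{par}
Let $\varGamma$ be flat.
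\begin{enumerate}
\item[(i)] There is $\delta>0$ such that $\|y-\varDelta(p)y\|\ge\delta\operatorname{dist}(y,\ee)$ for all $y\in\hh$ and $p\in\hbb$.
\item[(ii)] If $\theta>0$ is an eigenvalue of $\varDelta(1)$, then there is a smooth map $v\colon\hbb\to\hh$ with $\|v\|=1$, $\varDelta v=\theta v$ and $D_jv=N_jv$ for $j=1,2,3$.
\end{enumerate}
\end{lem}

\begin{proof}
Along a smooth curve in $\hbb$, write $N$ for the value of the $1$-form on the velocity. Then $\varDelta'=N\varDelta+\varDelta N$. Hence $\varDelta=U\varDelta_0U^*$, where $\varDelta_0$ is the initial value and $U$ solves $U'=NU$ with initial value $I$. So every $\varDelta(p)$ is positive and compact.

Let $\theta>0$, let $v'=Nv$, and put $y=(\varDelta-\theta)v$. By flatness, $\theta\varDelta Nv=-\varDelta Ny$. Therefore
\[
y'=Ny+2\varDelta Nv=(N-2\theta^{-1}\varDelta N)y.
\]
If $y$ vanishes at one point, it vanishes identically. In that case $(\|v\|^2)'=2\theta^{-2}\is{\varDelta N\varDelta v}v=0$. Thus parallel transport for the connection $\mathrm d-N$ maps the spaces $\ker(\varDelta(p)-\theta)$ isometrically onto one another.

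In particular, the nonzero eigenvalues of $\varDelta(p)$ do not depend on $p$. On $\ker(I-\varDelta)$ all $N_j$ vanish, because $\sum_jN_j^2=I-\varDelta^2$. So the transport is trivial there, and $\ker(I-\varDelta(p))=\ee$ for all $p$. This gives (i).

The brackets $[D_i,D_j]$ are tangent to the $\SU$-cosets. By \eqref{s2}, the curvature of $\mathrm d-N$ on the pair $(D_i,D_j)$ is therefore
\[
-D_iN_j+D_jN_i+[N_i,N_j]=2\I\varDelta N_l.
\]
It vanishes on the parallel finite rank subbundle $\ker(\varDelta-\theta)$. Since $\hbb$ is simply connected, (ii) follows.
\end{proof}

An eigenvalue in $(0,1)$ produces a Sobolev space inside $\varGamma$.

\begin{lem}\label{emb}
Let $\varGamma$ be flat, and let $\theta\in(0,1)$ be an eigenvalue of $\varDelta(1)$. Then there is a linear isometry $\iota\colon\dot H^\theta\to\hh$ such that $(\iota\varphi,\iota(z\varphi))\in\varGamma$ for all $\varphi\in\sch$.
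\end{lem}

\begin{proof}
Let $v$ be as in Lemma~\ref{par}(ii). Fix $\gamma$, and put $v_\tau=v(e^{\tau\sigma_3/2}\gamma)$, $a=P_{11}(\gamma)$ and $t=e^{2\tau}$. By \eqref{ent}, $D_3v=(1-\theta-2P_{11})v$. In view of \eqref{ric}, this gives
\[
v_\tau=t^{(1-\theta)/2}(I+(t-1)a)^{-1}v_0.
\]
Since $\|v_\tau\|=1$, we have $\is{(I+(t-1)a)^{-2}v_0}{v_0}=t^{\theta-1}$ for all $t>0$. Integrating from $1$ to $t$, we obtain
\[
(t-1)\is{(I+(t-1)a)^{-1}v_0}{v_0}=(t^\theta-1)/\theta.
\]
Hence $\is{v_\tau}{v_0}=\sinh(\theta\tau)/(\theta\sinh\tau)$. Any two points lie on a geodesic, so $\is{v(p)}{v(q)}$ equals the right side of \eqref{sph}. By Lemma~\ref{kap}(i), there is an isometry $\iota$ with $\iota\kappa_p=v(p)$ for all $p\in\hbb$.

At $\gamma=\gamma_{\lambda,1}$, the vector $P(\gamma)(v,0)=(P_{11}v,P_{21}v)$ lies in $\gamma\varGamma$. This means that $(P_{11}v,\lambda P_{11}v+P_{21}v)\in\varGamma$. By \eqref{coo} and \eqref{ent},
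\[
P_{11}v=\tfrac12(1-\theta-\partial_r)v=\iota\eta_\lambda,\qquad P_{21}v=\partial_{\bar\lambda}v=\iota\,\partial_{\bar\lambda}\kappa_{(\lambda,1)}.
\]
Now apply Lemma~\ref{kap}(ii).
\end{proof}

The eigenvalue $1$ controls certain degenerate chains.

\begin{lem}\label{sing}
Let $\varGamma$ be flat. Suppose that $y_0,\dots,y_m\in\hh$, that $y_0=y_m=0$, and that $(-y_{i-1},y_i)\perp\varGamma$ for $i=1,\dots,m$. Then every $y_i$ belongs to $\ee$.
\end{lem}

\begin{proof}
Put $y(\lambda)=\sum_{i=1}^m\bar\lambda^{i-1}y_i$. Then $(-\bar\lambda y(\lambda),y(\lambda))\perp\varGamma$ for every $\lambda\in\cbb$. Fix $\lambda$ and write $y=y(\lambda)$. We have $(0,y)\perp\gamma_{\lambda,r}\varGamma$, so \eqref{ent} gives
\[
y-\varDelta(\lambda,r)y=P_{11}(\gamma_{\lambda,r})y,\qquad r>0.
\]
By \eqref{ric}, as $r\to0$, the operator $P_{11}(\gamma_{\lambda,r})$ tends strongly to the projection onto
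\[
\ker(I-P_{11}(\gamma_{\lambda,1}))=\{x\colon(x,\lambda x)\in\varGamma\}.
\]
If $x$ is in this space, then $(\lambda-\mu)\is x{y(\mu)}=0$ for all $\mu$, and so $x\perp y$ by continuity. Therefore $y-\varDelta(\lambda,r)y\to0$, and Lemma~\ref{par}(i) gives $y(\lambda)\in\ee$. Since $\lambda$ is arbitrary, all $y_i$ lie in $\ee$.
\end{proof}

\section{The principal function via hyperbolic geometry}
Throughout this section, $T$ is hyponormal, $C:=T^*T-TT^*$ is in the trace class, and $\varGamma$ is the graph of $T$. For $(\lambda,r)\in\hbb$, put $t=r^2$ and
\[
T_\lambda=T-\lambda,\qquad R=(t+T_\lambda^*T_\lambda)^{-1},\qquad R_*=(t+T_\lambda T_\lambda^*)^{-1}.
\]
The subspace $\gamma_{\lambda,r}\varGamma$ is the graph of $T_\lambda/r$. Hence $P_{11}=tR$, $P_{22}=I-tR_*$, and
\[
\varDelta(\lambda,r)=t(R_*-R)=tR_*CR.
\]
Thus $0\le\varDelta\le I$, and $\varDelta$ is smooth in the trace norm.

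\begin{lem}\label{poi}
For all $(\lambda,r)\in\hbb$,
\[
\tr\varDelta(\lambda,r)=\frac1\pi\int_\cbb\frac{r^2g_T(z)}{(r^2+|z-\lambda|^2)^2}\D A(z).
\]
In particular, $\int\tr\varDelta(\lambda,r)\D A(\lambda)=\pi\tr C$, and $\tr\varDelta(\lambda,r)\to g_T(\lambda)$ as $r\to0$ for almost every $\lambda$.
\end{lem}

\begin{proof}
By \eqref{hhf}, for $n\ge1$,
\[
\tr\big((T_\lambda^*T_\lambda)^n-(T_\lambda T_\lambda^*)^n\big)=\tr\,[T_\lambda^*,T_\lambda(T_\lambda^*T_\lambda)^{n-1}]=\frac n\pi\int|z-\lambda|^{2n-2}g_T\D A.
\]
Summing the Neumann series gives the formula for large $t$. Both sides are analytic in $t>0$. The last assertion holds at every Lebesgue point of $g_T$.
\end{proof}

The next lemma prevents the trace from spreading over many small eigenvalues as $r\to0$.

\begin{lem}\label{tig}
For all $r>0$ and $n\in\zbb_+$,
\[
\int_\cbb\sum_{j>n}s_j(\varDelta(\lambda,r))\D A(\lambda)\le\pi\sum_{j>n}s_j(C).
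\]
\end{lem}

\begin{proof}
Write $\partial=\partial_\lambda$, $\bar\partial=\partial_{\bar\lambda}$, $K=C^{1/2}$ and $\varTheta=I-KRK$. From $R_*-R=R_*CR=RCR_*$ we get $\varTheta^{-1}=I+KR_*K$ and $\varTheta^{-1}KR=KR_*$. We also have $\bar\partial R=RT_\lambda R$, $R_*T_\lambda=T_\lambda R$ and $\partial(T_\lambda R)=-tR_*R$. Consequently,
\[
\varTheta^{-1}\bar\partial\varTheta=\partial_t(KT_\lambda RK),\qquad t\varTheta^{-1}\partial_t\varTheta=-\partial(KT_\lambda RK).
\]
Therefore $\partial(\varTheta^{-1}\bar\partial\varTheta)+\partial_t(t\varTheta^{-1}\partial_t\varTheta)=0$. With $\square=\partial\bar\partial+\partial_t\,t\,\partial_t$, this reads
\begin{equation}\label{yang}
\square\varTheta=(\bar\partial\varTheta)^*\varTheta^{-1}\bar\partial\varTheta+t(\partial_t\varTheta)\varTheta^{-1}\partial_t\varTheta.
\end{equation}

Let $W$ be the inclusion into $\hh$ of the orthogonal complement of the first $n$ eigenvectors of $C$. Put $\varTheta_0=W^*\varTheta W$ and $\ell=\log\det\varTheta_0$. Since $\varTheta$ is positive and invertible, $Y:=\varTheta^{-1}-W\varTheta_0^{-1}W^*\ge0$. By \eqref{yang},
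\[
\square\ell=\tr\Big(\varTheta_0^{-1}W^*\big((\bar\partial\varTheta)^*Y\bar\partial\varTheta+t(\partial_t\varTheta)Y\partial_t\varTheta\big)W\Big)\ge0.
\]
As $|\lambda|\to\infty$, we have $\bar\partial\ell=O(|\lambda|^{-3})$ and $\partial_t\ell,\partial_t^2\ell=O(|\lambda|^{-4})$, locally uniformly in $t$. Integrating $\square\ell\ge0$ over $\cbb$, we see that $\varphi(t):=\int t\partial_t\ell\D A$ is nondecreasing.

Put $C_0=KWW^*K$, so that $\tr C_0=\sum_{j>n}s_j(C)$. Then
\[
t\partial_t\ell=t\tr(\varTheta_0^{-1}W^*KR^2KW)\le\Big(1+\frac{\|C\|}t\Big)\frac{t\,\tr C_0}{(t+(|\lambda|-\|T\|)_+^2)^2}.
\]
Integrating and letting $t\to\infty$, we conclude that $\varphi(t)\le\pi\tr C_0$ for all $t$.

Finally, let $R_0=(t+T_\lambda^*T_\lambda-C_0)^{-1}$. The operator $t(R_0-R)=tRKW\varTheta_0^{-1}W^*KR$ is positive and has trace $t\partial_t\ell$. It differs from $\varDelta$ by $t(R_*-R_0)$, which has rank at most $n$. Hence $\sum_{j>n}s_j(\varDelta)\le t\partial_t\ell$, and the lemma follows.
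\end{proof}

\begin{lem}\label{ene}
The function $e=\sum_j\tr(\varDelta N_j\varDelta N_j)\ge0$ on $\hbb$ satisfies
\[
\int_0^\infty\int_\cbb e(\lambda,r)\D A(\lambda)\,\frac{\mathrm dr}r<\infty.
\]
\end{lem}

\begin{proof}
Let $u=\tr\varDelta^2$. By \eqref{s1}, $D_ju=4\tr(N_j\varDelta^2)$ and
\[
D_j^2u=4\tr\big((3N_j^2+\varDelta^2-I)\varDelta^2\big)+8\tr(\varDelta N_j\varDelta N_j).
\]
Summing over $j$ and using $\varDelta^2+\sum_jN_j^2=I$, we obtain
\begin{equation}\label{lap}
\mathscr Lu=8e.
\end{equation}
By Lemma~\ref{poi}, $\int u(\lambda,r)\D A(\lambda)\le\pi\tr C$ for all $r$. Put $\tau=\log r$. Take nonnegative functions $\chi\in C_c^\infty(\mathbb R)$ and $\zeta\in C_c^\infty(\cbb)$ with $\zeta\le1$ and $\zeta(0)=1$. Integrate \eqref{lap} against $\chi(\tau)\zeta(\varepsilon\lambda)\D A\D\tau$, use \eqref{lb}, and let $\varepsilon\to0$. This gives
\[
8\iint e\,\chi\D A\D\tau\le\pi\tr C\int|\chi''+2\chi'|\D\tau.
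\]
We can choose $\chi=1$ on an arbitrary compact interval while keeping the right side bounded.
\end{proof}

Fix a free ultrafilter on the positive integers, and let $\kk$ be the corresponding ultrapower of $\hh$. A bounded sequence of vectors or operators on $\hh$ defines a vector or an operator on $\kk$, which we call its \emph{limit}. Passing to the limit is a $*$-homomorphism on bounded operator sequences. The \emph{limit} of a sequence of closed subspaces is the range of the limit of their projections. It consists of the limits of bounded sequences taken from these subspaces, and its orthogonal complement is the limit of the complements.

\begin{pro}\label{tan}
For almost every $\lambda_0\in\cbb$ there are numbers $\rho_n\downarrow0$ with the following property. The limit $\varGamma_\infty\subseteq\kk\oplus\kk$ of the graphs of $T_n:=(T-\lambda_0)/\rho_n$ is flat, and the associated operator $\varDelta_\infty(1)$ has trace $g_T(\lambda_0)$.
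\end{pro}

\begin{proof}
Choose integers $n_i$ with $\sum_i2^i\sum_{j>n_i}s_j(C)<\infty$. By Lemma~\ref{tig} and Fatou's lemma, for almost every $\lambda_0$ there are $M<\infty$ and $\rho_n\downarrow0$ such that
\begin{equation}\label{tail}
\sum_{j>n_i}s_j(\varDelta(\lambda_0,\rho_n))\le2^{-i}M\qquad\text{for all }i,n.
\end{equation}
By Lemma~\ref{poi}, we may assume that $\tr\varDelta(\lambda_0,\rho_n)\to g_T(\lambda_0)$. By Lemma~\ref{ene} and Fubini's theorem, we may also assume that
\begin{equation}\label{cone}
\iint_{|\lambda-\lambda_0|<cr}e(\lambda,r)\,\frac{\mathrm dA\D r}{r^3}<\infty\qquad\text{for every }c>0.
\end{equation}

Let $\varDelta_n$ and $N_{j,n}$ be the functions associated with the graph of $T_n$. By \eqref{ks}, their limits are the functions associated with $\varGamma_\infty$. Since $\varDelta_n(1)=\varDelta(\lambda_0,\rho_n)$, the estimate \eqref{tail} shows that $\varDelta_\infty(1)$ is positive and compact. Its eigenvalues are the ultrafilter limits of the numbers $s_j(\varDelta_n(1))$, and its trace is $g_T(\lambda_0)$.

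It remains to prove flatness. Define a function on $\hbb$ by
\[
\varepsilon_n=\sup\Big\{\Big\|\sum_jx_j\varDelta_nN_{j,n}\varDelta_n\Big\|\colon x\in\mathbb R^3,\ |x|=1\Big\}.
\]
The number $\tr(\varDelta N_j\varDelta N_j)$ is the squared Hilbert--Schmidt norm of $\varDelta^{1/2}N_j\varDelta^{1/2}$, so $\varepsilon_n(\lambda,r)^2\le e(\lambda_0+\rho_n\lambda,\rho_nr)$. By \eqref{cone}, $\varepsilon_n\to0$ in $L^2$ on compact subsets of $\hbb$. By Lemma~\ref{str}, the functions $\varepsilon_n$ are Lipschitz with a common constant. Hence $\varepsilon_n\to0$ pointwise, and $\varGamma_\infty$ is flat.
\end{proof}

\section{\label{S6}Integrality via moment counting}
Let $\lambda_0$, $T_n$ and $\varGamma_\infty$ be as in Proposition~\ref{tan}. Put
\[
\nu=\dim\ker(I-\varDelta_\infty(1))<\infty.
\]
For $m\ge1$, let
\[
\EuScript C_m=\{(x_0,\dots,x_m)\in\kk^{m+1}\colon(x_{i-1},x_i)\in\varGamma_\infty\text{ for }i=1,\dots,m\}.
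\]
Let $\EuScript G_m$ be the limit of the subspaces $G_n=\{(h,T_nh,\dots,T_n^mh)\colon h\in\hh\}$. Then $\EuScript G_m\subseteq\EuScript C_m$. The inclusion may be strict, but the defect is controlled by $\nu$.

\begin{lem}\label{cod}
$\dim(\EuScript C_m\ominus\EuScript G_m)\le(m-1)\nu$.
\end{lem}

\begin{proof}
Let $P_n$ be the projection onto the graph of $T_n$. Define $L_n\colon\hh^{m+1}\to(\hh\oplus\hh)^m$ by
\[
L_n(x_0,\dots,x_m)=\big((I-P_n)(x_{i-1},x_i)\big)_{i=1}^m,
\]
and let $L_n=U_n|L_n|$ be its polar decomposition. Denote the limits of $L_n$ and $U_n$ by $L$ and $U$. Then $\ker L_n=G_n$ and $\ker L=\EuScript C_m$. It follows that $U$ is isometric on $\EuScript G_m^\perp$. Its range lies in $(\varGamma_\infty^\perp)^m$, and $L^*U=|L|$. Hence $U$ maps $\EuScript C_m\ominus\EuScript G_m$ isometrically into $(\varGamma_\infty^\perp)^m\cap\ker L^*$.

For $((\xi_i,y_i))_{i=1}^m\in(\varGamma_\infty^\perp)^m$ we have
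\[
L^*((\xi_i,y_i))_{i=1}^m=(\xi_1,\ y_1+\xi_2,\ \dots,\ y_{m-1}+\xi_m,\ y_m).
\]
If this vanishes, then $y_m=0$ and $\xi_i=-y_{i-1}$, where $y_0:=0$. By Lemma~\ref{sing}, the vectors $y_1,\dots,y_{m-1}$ lie in $\ker(I-\varDelta_\infty(1))$. This gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\lambda_0$ be as in Proposition~\ref{tan}. Suppose that $(T-\lambda_0)^j$ is hyponormal for $j=1,\dots,k$ and that $g_T(\lambda_0)\notin\zbb$. We must show that $g_T(\lambda_0)>k-1$. We may assume that $k\ge2$.

The eigenvalues of $\varDelta_\infty(1)$ lie in $[0,1]$ and sum to $g_T(\lambda_0)$. So one of them, say $\theta$, lies in $(0,1)$, and
\begin{equation}\label{gnu}
g_T(\lambda_0)\ge\nu+\theta.
\end{equation}
Let $\iota\colon\dot H^\theta\to\kk$ be the isometry given by Lemma~\ref{emb}. Fix $m\ge k$. For $\varphi\in\sch$, the vector $(\iota\varphi,\iota(z\varphi),\dots,\iota(z^m\varphi))$ belongs to $\EuScript C_m$. Let $\sch_m$ be the space of those $\varphi$ for which it belongs to $\EuScript G_m$. By Lemma~\ref{cod},
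\begin{equation}\label{up}
\dim(\sch/\sch_m)\le(m-1)\nu.
\end{equation}

Let $\varphi\in\sch_m$. There are vectors $h_n\in\hh$ such that, for $0\le i\le m$, the sequence $T_n^ih_n$ is bounded and has limit $\iota(z^i\varphi)$. Fix $b$ with $0\le b\le m-k$. By hypothesis,
\[
\|T_n^{*j}T_n^bh_n\|\le\|T_n^{j+b}h_n\|,\qquad j=0,\dots,k.
\]
So the sequences $T_n^{*j}T_n^bh_n$ are bounded. Their limits $x_j\in\kk$ satisfy $x_0=\iota(z^b\varphi)$ and $(-x_{j+1},x_j)\perp\varGamma_\infty$ for $j<k$. Therefore $\is{x_j}{\iota(z\psi)}=\is{x_{j+1}}{\iota\psi}$ for all $\psi\in\sch$. Applying this $k$ times, we obtain
\[
|\is{z^b\varphi}{z^k\psi}_\theta|=|\is{x_k}{\iota\psi}|\le\|x_k\|\,\|\psi\|_\theta,\qquad\psi\in\sch.
\]
Lemma~\ref{mom}, applied to $z^b\varphi$, now yields
\[
\int_\cbb\bar z^az^b\varphi\D A=0,\qquad0\le a\le k-2,\quad0\le b\le m-k.
\]
These are $(k-1)(m-k+1)$ linearly independent functionals on $\sch$, and all of them vanish on $\sch_m$. By \eqref{up},
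\[
(k-1)(m-k+1)\le(m-1)\nu.
\]
Dividing by $m$ and letting $m\to\infty$ gives $\nu\ge k-1$. By \eqref{gnu}, $g_T(\lambda_0)>k-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{int}]
Part (i) follows from $\bigcap_k\wal_k=\zbb_+$. In case (ii), the self-commutator is in the trace class by the Berger--Shaw theorem \cite{BS73}, and $g_T\le n$ almost everywhere by a theorem of Berger \cite{Be78} (see also \cite{MP89}). It remains to note that $\wal_{n+1}\cap[0,n]=\{0,1,\dots,n\}$.
\end{proof}

\section{\label{S7}Sharpness via Sobolev spaces}
Formula \eqref{mat} makes sense for every $\alpha>-1$. For $\beta>-1$, let $M_\beta$ be the bounded operator on $\ell^2(\zbb_+^2)$ that it defines, with $\beta$ in place of $\alpha$. Let $\EuScript L_j$ be the closed span of the vectors $e_{p,q}$ with $p\ge j$. For $j\ge1$,
\begin{equation}\label{fil}
M_\beta\EuScript L_j\subseteq\EuScript L_j,\qquad M_\beta^*\EuScript L_j\subseteq\EuScript L_{j-1},\qquad M_\beta|_{\EuScript L_j}\cong M_{\beta+j}.
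\end{equation}
The operator $M_0$ is multiplication by $z$ on $L^2(\dbb)$, and $M_1$ is unitarily equivalent to the dual of the Bergman shift in the sense of Conway \cite{Co81}.

\begin{lem}\label{com}
The self-commutator of $M_\beta$ is diagonal and vanishes on $\EuScript L_1$. It is zero if $\beta=0$. If $\beta\ne0$, its eigenvalue at $e_{0,q}$ is $\beta^2/((\beta+q)(\beta+q+1))$.
\end{lem}

\begin{proof}
Put $x=\beta+p$ and $n=x+q+1$. Then
\[
M_\beta^*e_{p,q}=\frac x{\sqrt{n(n-1)}}\,e_{p-1,q}+\frac{q+1}{\sqrt{n(n+1)}}\,e_{p,q+1},
\]
where the first term is omitted if $p=0$. The only off-diagonal entries of $M_\beta^*M_\beta$ and $M_\beta M_\beta^*$ connect $e_{p,q}$ with $e_{p+1,q+1}$. In both operators they equal $(x+1)(q+1)/((n+1)\sqrt{n(n+2)})$. For $p\ge1$, the diagonal entry of the self-commutator is
\[
\frac{(x+1)^2-(q+1)^2}{n(n+1)}+\frac{q^2-x^2}{n(n-1)}=\frac{x-q}n+\frac{q-x}n=0.
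\]
For $p=0$ the term $-x^2/(n(n-1))$ is absent, which gives the stated values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sob}]
By Lemmas~\ref{zer} and~\ref{com}, $S_\alpha$ is hyponormal, and its self-commutator has trace
\[
\sum_{q\ge0}\frac{\alpha^2}{(\alpha+q)(\alpha+q+1)}=\alpha.
\]
Functions that are smooth near $\bar\dbb$ are multipliers of $\hh_\alpha$. So the spectrum of $S_\alpha$ lies in $\bar\dbb$, and $\|S_\alpha\|\le1$ by hyponormality.

Let $\phi$ be an automorphism of $\dbb$. We claim that $Uf=|\phi'|^{1-\alpha}f\circ\phi$ preserves $\is\cdot\cdot_\alpha$ on $C_c^\infty(\dbb)$. For $-1<\alpha<0$, the form $\is fh_\alpha$ is a constant multiple of
\[
\iint f(z)\overline{h(z')}\,|z-z'|^{-2-2\alpha}\D A(z)\D A(z').
\]
In that range the claim follows from $|\phi(z)-\phi(z')|^2=|\phi'(z)\phi'(z')|\,|z-z'|^2$. It extends to all $\alpha>-1$ by analyticity in $\alpha$. Thus $S_\alpha$ is unitarily equivalent to $\phi(S_\alpha)$.

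Let $g$ be the principal function of $S_\alpha$. By \eqref{hhf} and power series expansion,
\[
\tr\,[f(S_\alpha)^*,h(S_\alpha)]=\frac1\pi\int_\dbb\overline{f'}\,h'\,g\D A
\]
for $f,h$ holomorphic near $\bar\dbb$. Comparing $(f,h)=(\phi^i,\phi^j)$ with $(z^i,z^j)$, we see that $g\circ\phi^{-1}$ and $g$ have the same moments, so they agree almost everywhere. Hence $g$ is constant almost everywhere on $\dbb$. Since $\int g\D A=\pi\alpha$, we obtain $g=\alpha\chi_\dbb$.

(i)$\Rightarrow$(ii) If $\alpha$ is an integer, then by \eqref{fil} the operator $S_\alpha$ extends to the normal operator $M_0$. If $\alpha>k-1$, put $M=M_{\alpha-k}$, so that $S_\alpha\cong M|_{\EuScript L_k}$. By Lemma~\ref{com} and \eqref{fil}, $M^*M^i=M^iM^*$ on $\EuScript L_1$. By induction, $M^{*j}M^i=M^iM^{*j}$ on $\EuScript L_j$. Consequently,
\[
\sum_{i,j=0}^k\is{M^ih_j}{M^jh_i}=\Big\|\sum_{j=0}^kM^{*j}h_j\Big\|^2\ge0,\qquad h_0,\dots,h_k\in\EuScript L_k.
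\]

(ii)$\Rightarrow$(iii) This is clear.

(iii)$\Rightarrow$(i) By assumption, there are an inner product $[\cdot,\cdot]$ on $C_c^\infty(\dbb)$ and a constant $c\ge1$ such that, for all $\varphi,\psi$ and all $\lambda\in\cbb$,
\begin{gather}
c^{-1}\|\varphi\|_\alpha^2\le[\varphi,\varphi]\le c\|\varphi\|_\alpha^2,\label{k1}\\
|[\varphi,(z-\lambda)^k\psi]|^2\le[(z-\lambda)^k\varphi,(z-\lambda)^k\varphi]\,[\psi,\psi].\label{k2}
\end{gather}
Let $\mathscr K$ be the set of all inner products on $C_c^\infty(\cbb)$ that satisfy \eqref{k1} and \eqref{k2}. It is compact for pointwise convergence. It is convex, because \eqref{k2} says that a $2\times2$ matrix depending linearly on the inner product is positive.

The operators $\varphi\mapsto|a|^{\alpha-1}\varphi((z-b)/a)$, where $a\ne0$ and $b\in\cbb$, preserve $\|\cdot\|_\alpha$. They define an action of the affine group of $\cbb$ on $\mathscr K$. Pulling back $[\cdot,\cdot]$ with $a=1/n$, $b=0$ and taking an ultrafilter limit shows that $\mathscr K\neq\varnothing$. Apply the Markov--Kakutani theorem first to the translations, and then to the maps $z\mapsto az$ acting on the set of translation invariant elements. This gives an element of $\mathscr K$ fixed by the whole group.

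The fixed inner product is represented by a bounded operator on $L^2(|w|^{2\alpha}\mathrm dA)$. By translation invariance this operator is a multiplication, and by invariance under rotations and dilations it is a scalar. So $\is\cdot\cdot_\alpha$ itself satisfies \eqref{k2} on $C_c^\infty(\cbb)$, and by density on $\sch$. If $\alpha\notin\wal_k$, then $\alpha\notin\zbb$ and $\alpha<k-1$. Lemma~\ref{mom} would then give $\int\varphi\D A=0$ for every $\varphi\in\sch$, which is absurd.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bop}]
Let $\alpha=k-\frac12$ and $X=\frac12S_\alpha$. Let $V$ be the unilateral shift on $\ell^2(\zbb_+,\hh_\alpha)$, and let $J$ embed $\hh_\alpha$ as the zeroth coordinate. Put
\[
T_n=\begin{bmatrix}V&\frac1{2n}J\\0&X\end{bmatrix},\qquad T=\bigoplus_{n\ge1}T_n.
\]
We have $T_n^*T_n=I\oplus(X^*X+\frac1{4n^2}I)\le I$. So $T$ is a contractive $B$-operator with injective upper-right entry, and its lower-right entry is $k$-hyponormal by Theorem~\ref{sob}.

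Suppose that $T$ is subnormal for the inner product $\is{G\,\cdot}\cdot$, where $G$ is positive and invertible. Let $G_n$ be the compression of $G$ to the $n$th summand. Then $T_n$ satisfies all the inequalities \eqref{bram} for $\is{G_n\,\cdot}\cdot$. Let $G_\infty$ be a weak cluster point of $\{G_n\}$; it is positive and invertible. Since $T_n\to V\oplus X$ in norm, $V\oplus X$ satisfies the same inequalities for $\is{G_\infty\,\cdot}\cdot$. Hence $X$ is similar to a subnormal operator, which contradicts Theorem~\ref{sob}.
\end{proof}

\end{document}
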